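\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\aA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\dD}{\mathcal D}
\newcommand{\eE}{\mathcal E}
\newcommand{\mM}{\mathcal M}
\newcommand{\nN}{\mathcal N}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\en}{\operatorname{en}}

\title{\textbf{Pseudoholomorphic beasts can be tamed on every contact 3-manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A near-symplectic form on a closed 4-manifold is symplectic away from finitely many circles. Gerig defined integer counts of pseudoholomorphic curves in the complement of these circles under two restrictions: no twisted circle is contractible, and the homology class does not force a multiply covered exceptional sphere. This paper removes both restrictions.

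The main tool is the following. Every contact form on a closed 3-manifold has a $C^1$-small rescaling whose Reeb orbits below a given action are all positive hyperbolic, or elliptic with a small rotation angle of prescribed sign. It follows that every 4-dimensional strong symplectic cobordism, after a $C^1$-small displacement of its boundary, carries chain maps on filtered embedded contact homology over $\ZZ$ which count unbroken holomorphic currents.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Taubes expressed the Seiberg--Witten invariants of a closed symplectic 4-manifold as weighted counts of pseudoholomorphic curves. On a general 4-manifold with $b^2_+>0$ he proposed to count curves in the complement of the zero set of a near-symplectic form \cite{T:selfdual}. Gerig \cite{G1} constructed such counts. He deletes a neighborhood of the zero set, counts curves in the completion of what is left, and obtains a class in the embedded contact homology (ECH) of the boundary. In \cite{G2} he shows that these classes recover the Seiberg--Witten invariants modulo 2.

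The main theorem of \cite{G1} has two hypotheses, and both serve to exclude multiple covers of negative ECH index. The first is that every zero-circle is untwisted or non-contractible. Around a twisted circle his contact form has negative hyperbolic orbits, and the $d$-fold cover of a plane asymptotic to one of them can have index $-\frac12d(d-1)$. The second is that the class $A$ being counted satisfies $E\cdot A\ge-1$ for all symplectic exceptional spheres $E$.

The first difficulty is a case of a general one. Because of covers with negative index, the maps that cobordisms induce on ECH are defined through Seiberg--Witten theory \cite{HT3}, and Hutchings posed the problem of defining them by counting curves \cite[\S5.5]{H:lectures}. He isolated a class of ``$L$-tame'' cobordisms in which such covers do not occur \cite{H:beyond}. Chen \cite{Chen} counted curves for certain Lefschetz fibrations in the parallel setting of periodic Floer homology. The most general construction we know is Rooney's \cite{Rooney}. It treats exact cobordisms over $\ZZ/2\ZZ$, after elliptic orbits have been eliminated, and it counts certain two-level buildings along with curves.

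We show that the boundary of \emph{any} cobordism can be perturbed so that the only covers of negative index are those of exceptional spheres. These can then be split off.

\subsection{Near-symplectic geometry}

Let $X$ be a closed connected oriented 4-manifold. A closed 2-form $\omega$ is \emph{near-symplectic} if at each point either $\omega^2>0$, or $\omega=0$ and $\nabla\omega$ has rank three. The zero set $Z$ is a finite union of circles. Along each circle $\nabla\omega$ picks out a line subbundle of the normal bundle, and the circle is \emph{twisted} if this subbundle is non-orientable. The distinction will play no role in our proofs.

There are tubular neighborhoods $\nN$ of $Z$ for which $X_0:=X-\nN$ has concave contact-type boundary $(Y,\lambda)$, a union of copies of $S^1\times S^2$ (see \cite{Honda} and the appendix). We identify $H_2(X_0,Y;\ZZ)$ with $H_2(X,Z;\ZZ)$. A class $A$ in this group determines a number $\rho(A)$, recalled in \eqref{eq:rho}, which bounds the action of the Reeb orbits at the ends of any holomorphic curve in that class.

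\subsection{Main results}

Write $\aA(\gamma)$ for the action of a Reeb orbit $\gamma$. The next definition applies terminology of \cite{H:beyond} to a whole contact form.

\begin{definition}
A contact form is \emph{$L$-positive} if each embedded Reeb orbit $\gamma$ with $\aA(\gamma)\le L$ is either positive hyperbolic, or elliptic with rotation class in $(0,\aA(\gamma)/L)$ mod $1$. It is \emph{$L$-negative} if the same holds with the interval $(-\aA(\gamma)/L,0)$.
\end{definition}

\begin{theorem}\label{thm:tame}
Let $\lambda$ be a contact form on a closed 3-manifold and let $L>0$. There are smooth functions $f$, arbitrarily small in $C^1$, such that $e^f\lambda$ is nondegenerate and $L$-positive. The same is true with ``$L$-negative'' in place of ``$L$-positive.''
\end{theorem}

One cannot replace $C^1$ by $C^2$, since a negative hyperbolic orbit survives all $C^2$-small perturbations.

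An \emph{exceptional sphere} will mean an embedded $J$-holomorphic sphere of square $-1$, for the almost complex structure $J$ at hand. If $A$ is represented by a $J$-holomorphic current, set
\begin{equation}\label{eq:mu}
m_E:=\max(0,-A\cdot E),\qquad \mu:=\sum_E m_E(m_E-1),
\end{equation}
where $E$ runs over exceptional spheres. The sum is finite by Lemma~\ref{lem:spheres}. If $A$ is not represented, set $\mu=0$; all counts below are then zero.

\begin{theorem}\label{thm:main}
Let $\omega$ be any near-symplectic form on $X$, and let $A$ be any class in $H_2(X,Z;\ZZ)$.

(a) There are arbitrarily small tubular neighborhoods $\nN$ of $Z$ such that $X_0$ has concave boundary $(Y,\lambda)$, with $\lambda$ nondegenerate and $L$-positive for some $L>\rho(A)$.

(b) Fix such an $\nN$, integers $I\ge p\ge0$ with $I-p$ even, and an ordered list $[\bar\eta]$ of $p$ classes in $H_1(X;\ZZ)/\mathrm{Torsion}$. For generic $J$ there is a well-defined element
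$$Gr^I_{X,\omega,J}(A,[\bar\eta])\in ECH_*(Y,\ker\lambda),$$
and it lies in a single grading. It is represented by a count, with integer weights, of the $J$-holomorphic currents of class $A$ and ECH index $I$ that meet $\frac12(I-p+\mu)$ generic points and $p$ generic loops representing $[\bar\eta]$. The components of these currents are embedded and disjoint. Only exceptional spheres, and planes and tori of index zero, occur with multiplicity greater than one.
\end{theorem}

Under the hypotheses of \cite{G1} we have $\mu=0$, and for the neighborhood chosen there the count is Gerig's. Part (b) is essentially the case $Y_+=\varnothing$ of the following. Here $ECC^L$ is the ECH chain complex over $\ZZ$ in action less than $L$.

\begin{theorem}\label{thm:cob}
Let $(W,\omega)$ be a connected strong symplectic cobordism from $(Y_+,\lambda_+)$ to $(Y_-,\lambda_-)$. Let $A\in H_2(W,\partial W;\ZZ)$, and let $L_\pm>0$ satisfy $L_-\ge L_++\rho(A)$. Assume that
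\begin{equation}\label{eq:tame}
\text{$\lambda_\pm$ are nondegenerate, $\lambda_+$ is $L_+$-negative, and $\lambda_-$ is $L_-$-positive.}
\end{equation}
This can always be arranged by a $C^1$-small displacement of $\partial W$. For generic $J$, the weighted count of currents described in Theorem~\ref{thm:main}(b) defines a map
$$\Phi:ECC^{L_+}(Y_+,\lambda_+)\to ECC^{L_-}(Y_-,\lambda_-)\qquad\text{with}\qquad\partial\Phi=(-1)^p\,\Phi\partial .$$
Up to chain homotopy, $\Phi$ is independent of the points and depends additively on the class of each loop in $H_1(W;\ZZ)$.
\end{theorem}

\begin{remark}
If the cobordism is exact then $\rho=0$ and there are no closed curves. Take $L_\pm=L$ and $I=0$ and sum over $A$; only finitely many classes contribute. The result is a chain map $ECC^L(Y_+)\to ECC^L(Y_-)$ over $\ZZ$ which counts unbroken currents of ECH index zero. It sends the empty orbit set to itself, because a nonempty current must have a positive end.
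\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:tame} combines devices that are known separately. Interpolating to a quadratic model near an orbit is how Taubes builds his flat approximations \cite{T:ECH}. Changing the type of an orbit by a $C^1$-small perturbation is due to Colin--Ghiggini--Honda \cite{CGH}; see also \cite{BH}. They trade elliptic orbits for negative hyperbolic ones, and we go the other way. Perturbing convex families of tori as in \cite{Bourgeois} is how $L$-positive forms are obtained for convex toric domains in \cite{H:beyond} and for untwisted circles in \cite{G1}. A special case of the perturbation is also asserted in \cite[\S4.1]{H:beyond}.

The index estimates below follow \cite{H:beyond}, and the counting scheme follows \cite{G1}. The correction $\mu$ is McDuff's for closed manifolds \cite{McDuff}. Gerig points out that her argument breaks down in a cobordism, where an exceptional class need not have a holomorphic representative. We avoid this by using only the spheres that are holomorphic for the given $J$.
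\end{remark}

\begin{remark}
As with the main theorem of \cite{G1}, the results above are for a fixed generic $J$ and a fixed boundary. We do not prove independence of these choices. Nor do we extend the comparison with Seiberg--Witten theory in \cite{G2} to the new cases.
\end{remark}

\subsection{Brief outline}

Section~\ref{sec:review} states the results that we quote. Among them is the gluing theorem of Hutchings--Taubes, which we use in cobordisms as \cite{G1,Chen} do. Section~\ref{sec:change} proves Theorem~\ref{thm:tame} and can be read on its own. Sections~\ref{sec:index}--\ref{sec:chain} prove Theorem~\ref{thm:cob}, and Section~\ref{sec:gradings} deduces Theorem~\ref{thm:main}. The appendix constructs contact-type neighborhoods of zero-circles of either type.

\section{Review of pseudoholomorphic curve theory}\label{sec:review}

The general reference for this section is \cite{H:lectures}.

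\subsection{Orbits}

A nondegenerate Reeb orbit is \emph{elliptic}, \emph{positive hyperbolic} or \emph{negative hyperbolic} according as its linearized return map has eigenvalues that are non-real, positive or negative. (We apply these terms only to orbits whose eigenvalues differ from $\pm1$.) In the elliptic case the return map is symplectically conjugate to rotation by $2\pi\theta$, and $\theta\in\RR/\ZZ$ is the \emph{rotation class}. An \emph{orbit set} is a finite set of embedded orbits with positive integer multiplicities. It is \emph{admissible} if its hyperbolic orbits have multiplicity one.

A contact form is \emph{$L$-nondegenerate} if all orbits of action at most $L$, including multiple covers, are nondegenerate. There are then finitely many such orbits. By the Arzel\`a--Ascoli and implicit function theorems, every such orbit of a $C^\infty$-nearby form is the continuation of one of them. So the following conditions are $C^\infty$-open: being $L$-nondegenerate with no embedded negative hyperbolic orbit of action at most $L$; being $L$-positive; being $L$-negative. Nondegenerate forms are $C^\infty$-dense among the forms defining a given contact structure.

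\subsection{Curves}

Let $\overline W$ be the completion of $W$. Let $J$ be \emph{cobordism-admissible}, meaning $\omega$-compatible on $W$ and equal on the ends to almost complex structures $J_\pm$ of the kind used to define ECH. A \emph{current} $\cC=\sum d_kC_k$ from $\Theta^+$ to $\Theta^-$ is a finite sum of distinct \emph{simple} (connected and somewhere injective) curves, with positive integer multiplicities, asymptotic to the orbit sets $\Theta^\pm$ in $Y_\pm$.

If a chain $\Sigma$ represents $A\in H_2(W,\partial W)$ and $\partial\Sigma=\partial_+\Sigma-\partial_-\Sigma$ with $\partial_\pm\Sigma\subset Y_\pm$, put
\begin{equation}\label{eq:rho}
\rho(A):=\int_\Sigma\omega-\int_{\partial_+\Sigma}\lambda_++\int_{\partial_-\Sigma}\lambda_- .
\end{equation}
This does not change when $\partial W$ is moved along the Liouville flow. The \emph{energy} $\en(\cC)$ is the integral of $\omega$ over $\cC\cap W$ plus the integrals of $d\lambda_\pm$ over the parts of $\cC$ in the ends. It is positive unless $\cC$ is empty. For $\cC$ of class $A$, Stokes' theorem gives
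\begin{equation}\label{eq:energy}
\aA(\Theta^-)+\en(\cC)=\aA(\Theta^+)+\rho(A).
\end{equation}

We use two compactness theorems. Currents with fixed orbit sets and bounded energy represent only finitely many classes in $H_2(W,\Theta^+,\Theta^-)$, by compactness for currents (\cite[Proposition 3.3]{T:currents}, \cite[\S5]{H:lectures}). A sequence of such curves with bounded genus has a subsequence converging to a stable holomorphic building \cite{BEHWZ}.

\subsection{ECH}\label{sec:ECH}

Trivialize the contact planes over the embedded orbits by $\tau$. The ECH index and the Fredholm index are
$$I=c_\tau+Q_\tau+CZ^I_\tau,\qquad \ind=-\chi+2c_\tau+CZ^{\ind}_\tau .$$
Here $c_\tau$ is the relative Chern class, which is linear, and $Q_\tau$ is the relative intersection pairing, which is symmetric and bilinear. An orbit $\gamma$ of multiplicity $m$ in $\Theta^\pm$ contributes $\pm\sum_{k\le m}CZ_\tau(\gamma^k)$ to $CZ^I_\tau$. A positive or negative end at $\gamma^k$ contributes $\pm CZ_\tau(\gamma^k)$ to $CZ_\tau^{\ind}$. Both indices are additive over levels. The following facts are from \cite{H:revisited,H:lectures}.

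\begin{itemize}
\item[(F1)] A simple curve has $\ind\le I$. If equality holds then the curve is embedded and its ends obey the partition conditions. At a positive hyperbolic orbit these say that all ends have multiplicity one. At an elliptic orbit of total multiplicity $m$ and rotation class in $(0,1/m)$, they say that positive ends have multiplicity one and that there is only one negative end. For rotation class in $(-1/m,0)$ the roles of positive and negative ends are exchanged.
\item[(F2)] If $\Theta^\pm$ are admissible, then $I$ has the parity of the number of positive hyperbolic orbits in $\Theta^+$ and $\Theta^-$ together.
\item[(F3)] For distinct simple curves, $Q_\tau(C,C')=\#(C\cap C')-\ell_++\ell_-$, where $\#(C\cap C')\ge0$ vanishes only for disjoint curves. The term $\ell_\pm$ sums the linking numbers of pairs of positive or negative ends at a common embedded orbit $\gamma$. A pair of positive ends of multiplicities $a,a'$ has linking number at most
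$\max\big(a'\lfloor CZ_\tau(\gamma^a)/2\rfloor,\,a\lfloor CZ_\tau(\gamma^{a'})/2\rfloor\big)$.
A pair of negative ends has linking number at least
$\min\big(a'\lceil CZ_\tau(\gamma^a)/2\rceil,\,a\lceil CZ_\tau(\gamma^{a'})/2\rceil\big)$.
\item[(F4)] In a symplectization with generic $J_\pm$, every current has $I\ge0$, with equality exactly for sums of trivial ($\RR$-invariant) cylinders. A current with $I=1$ is a sum of trivial cylinders and one embedded curve $v$ with $I(v)=\ind(v)=1$. Between two given orbit sets there are finitely many such currents up to translation.
\end{itemize}

The complex $ECC$ is generated over $\ZZ$ by admissible orbit sets, oriented as in \cite[\S9]{HT2}. Its differential counts the currents with $I=1$, each with the sign $\epsilon(v)$ given by coherent orientations \cite{BM,HT2}.

\subsection{Constraints and gluing}

A \emph{constraint} is a point, an oriented arc, or an oriented closed 1-manifold in the interior of $W$. Points have \emph{cost} 2 and the others have cost 1. Fix an ordered list $K$ of disjoint constraints. A \emph{marking} of a current chooses, for each constraint, a point on some component that maps into the constraint. We write $n(C)$ for the total cost of the marks on a component $C$.

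We take $J$ \emph{generic}, which means three things. The $J_\pm$ and $J$ are generic as required by (F4) and by Theorem~\ref{thm:glue} below. All simple curves are Fredholm regular. All unbranched covers of closed simple curves are Fredholm regular; this holds by \cite[Theorem B]{Wendl}, because every closed curve meets the interior of $W$.

Given $J$, we take $K$ generic, so that all evaluation maps on moduli spaces of simple curves are transverse to it. Marked simple curves then form manifolds of dimension $\ind(C)-n(C)$, with boundary where a mark reaches the end of an arc. In particular $\ind(C)\ge n(C)$. Call $C$ \emph{rigid} if $I(C)=\ind(C)=n(C)$, and \emph{mobile} if $I(C)=\ind(C)=n(C)+1$.

\begin{theorem}[Hutchings--Taubes \cite{HT1,HT2}]\label{thm:glue}
Let $u$ be a disjoint union of labelled rigid curves in $\overline W$, repetitions allowed, with total cost $n$ and negative orbit set $\Theta$. Let $u_-$ be a union of an embedded index one curve $v$ in $\RR\times Y_-$ and unbranched covers of trivial cylinders, with positive orbit set $\Theta$. Suppose that each orbit $\gamma$ of $\Theta$, of multiplicity $m$, has one of the following types.
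\begin{itemize}
\item[(a)] All negative ends of $u$ and positive ends of $u_-$ at $\gamma$ have multiplicity one.
\item[(b)] The orbit is elliptic with rotation class in $(0,1/m)$, $m>1$, and $u$ has a single negative end there. The curve $v$ has $k\ge0$ positive ends there, all of multiplicity one. If $k<m$, then $u_-$ contains one connected cover of $\RR\times\gamma$ of degree $m-k$.
\end{itemize}
At each orbit of type (a), fix a bijection between the ends of $u$ and $u_-$. Consider the 1-dimensional moduli space of marked curves that are close to breaking, with these bijections, into $u$, index zero branched covers of trivial cylinders, and $u_-$. Its signed number of ends is $\kappa_-\,s\,\epsilon(u)\epsilon(v)$. Here $\epsilon(u)$ is the sign of $u$, $s$ is the sign of the bijections at positive hyperbolic orbits, and $\kappa_-=\pm1$ depends only on $n$.

The mirror statement holds for $\RR\times Y_+$ and rotation classes in $(-1/m,0)$, with $\kappa_+=-(-1)^n\kappa_-$.
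\end{theorem}

Ends are counted by truncation, as in \cite[Definition 1.12]{HT1}. Type (a) is ordinary gluing without branch points. For type (b), the coefficient in \cite[Theorem 1.13]{HT1} is $\max(1,m-k)$ by \cite[\S\S1.6--1.7]{HT1}. This is the number of asymptotic markers on the free end of the trivial cylinder, so it becomes 1 when markers are forgotten.

The theorem is stated in \cite{HT1} for two curves in a symplectization. We quote it in the form with one curve in a cobordism, as it is used in \cite[\S3.6]{G1} and \cite{Chen}. The analysis in \cite{HT2} uses $u$ through the surjectivity of its deformation operator and the asymptotics of the ends at which branched covers are inserted. Those ends are of type (b), so they never lie on repeated components.

\section{Towards Gromov invariants for all near-symplectic forms}

\subsection{Changing an arbitrary contact form}\label{sec:change}

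We prove Theorem~\ref{thm:tame} by modifying $\lambda$ near one orbit at a time. In this subsection an orbit is \emph{short} if its action is at most $L$. A \emph{local perturbation} at $\gamma$ is a rescaling $e^f\lambda$ where $f$ can be taken arbitrarily $C^1$-small and supported arbitrarily close to $\gamma$. Scaling $\lambda$ and $L$ together, we assume that the embedded short orbit $\gamma$ under discussion has action 1.

For $\sigma=\pm1$ let
$$N_\sigma:=(\RR\times\CC)\big/\big((t,w)\sim(t+1,\sigma w)\big),\qquad \lambda_*:=dt+\tfrac12(w_1dw_2-w_2dw_1).$$
For a positive function $H$, the Reeb flow of $\lambda_*/H$ is
\begin{equation}\label{eq:reeb}
\dot t=H-\tfrac12\,w\cdot\nabla H,\qquad \dot w=i\nabla H+\tfrac12(\partial_tH)\,w,
\end{equation}
where $\nabla$ is the gradient in $w$. We will twice use the following elementary fact.
\begin{quote}
$(\ast)$ If $\|DV\|\le\Lambda$, then a solution of $\dot w=V(w)$ in $\RR^2$ of period $\ell<1/\Lambda$ is constant.
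\end{quote}
Indeed, $\dot w$ has mean zero, so $\sup|\dot w|\le\ell\sup|\ddot w|\le\ell\Lambda\sup|\dot w|$.

\begin{lemma}\label{lem:normal}
Let $\lambda$ be $L$-nondegenerate. Suppose that $\gamma$ is either
\begin{itemize}
\item elliptic with irrational rotation class, in which case let $\theta\in\RR$ be any representative and put $\sigma=1$, $\fq=\pi\theta|w|^2$; or
\item negative hyperbolic, in which case let $a>0$ be sufficiently small and put $\sigma=-1$, $\fq=a(w_2^2-w_1^2)$.
\end{itemize}
Then there is a local perturbation with the same short orbits as $\lambda$, for which a neighborhood of $\gamma$ is isomorphic to a neighborhood of $\{w=0\}$ in $(N_\sigma,\lambda_*/(1+\fq))$.
\end{lemma}

\begin{proof}
The return map of $\gamma$ is symplectically conjugate to that of $\lambda_*/(1+c\,\fq)$, where $c=1$ in the first case and $c\ge1$ in the second. So there is a symplectic identification of the contact planes along $\gamma$ with the normal bundle of $\{w=0\}$ which intertwines the linearized flows. Extend it to tubular coordinates in which $t$ is the Reeb parameter on $\gamma$.

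Then $\lambda-\lambda_*$ and its exterior derivative vanish at the points of $\gamma$. By the radial homotopy formula, $\lambda-\lambda_*=dF+O(|w|^2)$ with $F=O(|w|^2)$. After replacing $t$ by $t+F$ we have $\lambda-\lambda_*=O(|w|^2)$. Gray's vector field for the linear path between these forms is then $O(|w|^2)$. Its flow gives coordinates, with the same 1-jet along $\gamma$, in which $\lambda=\lambda_*/H$. By \eqref{eq:reeb}, $H=1+c\,\fq+O(|w|^3)$.

Let $\beta:\RR\to[0,1]$ be smooth, zero on $(-\infty,-2]$ and one on $[-1,\infty)$. Put
$$\beta_j:=\beta\big(j^{-1}\log|w|\big),\qquad H_j:=1+\fq+\beta_j\,(H-1-\fq).$$
Then $H_j=H$ for $|w|\ge e^{-j}$, and $H_j=1+\fq$ near $\gamma$. Since $|\nabla\beta_j|=O(1/j|w|)$, we have $H_j\to H$ in $C^1$, and the Reeb flow satisfies
$$\dot t=1+O(|w|^2),\qquad \dot w=\big(1+(c-1)\beta_j\big)\,i\nabla\fq+O\big(|w|/j+|w|^2\big).$$

Suppose that for infinitely many $j$ some short orbit, other than a cover of $\gamma$, meets $\{|w|\le e^{-j}\}$. Because $|\dot w|\le \mathrm{const}\cdot|w|$, the function $\log|w|$ has uniformly bounded oscillation along these orbits. So they stay in the chart, and $\beta_j$ oscillates along them by $O(1/j)$. Divide $w$ by $|w(0)|$ and pass to a subsequence. The limit is a nonzero solution of $\dot w=c'i\nabla\fq$, for a constant $c'\in[1,c]$, with $w(k)=\sigma^kw(0)$ for some integer $k\ge1$. This is impossible for an irrational rotation and for a hyperbolic linear flow. For large $j$ the other short orbits of $\lambda$ avoid the support of the change, so they persist.
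\end{proof}

The next lemma removes a negative hyperbolic orbit by a period-doubling bifurcation.

\begin{lemma}\label{lem:double}
Let $\lambda$ be $L$-nondegenerate and $\gamma$ negative hyperbolic. There is an $L$-nondegenerate local perturbation which makes $\gamma$ elliptic, and which creates no embedded short orbit except possibly one positive hyperbolic orbit.
\end{lemma}

\begin{proof}
Choose a smooth $b:[0,\infty)\to\RR$ which vanishes on $[1,\infty)$ and has $b'(0)=2$ and $b''<0$ on $[0,1)$. Put
$$G(w):=w_2^2-w_1^2+b(|w|^2),\qquad\text{so that}\qquad\nabla G=2\big(w_1(b'-1),\,w_2(b'+1)\big).$$
The critical points of $G$ are the origin, with Hessian $\mathrm{diag}(2,6)$, and the two points $(\pm z,0)$ with $b'(z^2)=1$. At the latter the Hessian is $\mathrm{diag}(4z^2b''(z^2),4)$, so they are saddles.

Apply Lemma~\ref{lem:normal} with $a$ so small that $\Lambda:=a\sup\|D^2G\|<1/2L$. Then replace $1+\fq$ by
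$$H_r:=1+ar^2G(w/r).$$
This function is even, so it is defined on $N_{-1}$. It equals $1+\fq$ for $|w|\ge r$, and it tends to $1+\fq$ in $C^1$ as $r\to0$. The flow $\dot w=i\nabla H_r$ is autonomous, and $\|D^2H_r\|\le\Lambda$.

A short orbit meeting $\{|w|\le r\}$ stays in $\{|w|\le re^{\Lambda L}\}$, which lies in the chart for small $r$. If its action is $\ell$ then $w(\ell)=\pm w(0)$, so $w$ has period $2\ell$. By $(\ast)$, $w$ is a critical point of $H_r$.

The two saddles are exchanged by $w\mapsto-w$. They form one embedded orbit going twice around $N_{-1}$. Its return map is the linearized flow at a saddle, so it is positive hyperbolic. The origin gives $\gamma$. If $\gamma^k$ has action $\ell\le L$, its return map is $(-1)^k$ times a conjugate of the rotation by $\ell a\sqrt{12}\in(0,\frac12)$. So $\gamma$ is elliptic and its short covers are nondegenerate.
\end{proof}

\begin{lemma}\label{lem:twist}
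Let $\lambda$ be $L$-nondegenerate and $\gamma$ elliptic with irrational rotation class. There is a local perturbation after which $\gamma$, and every new embedded short orbit, satisfies the condition in the definition of $L$-positive. The same holds for $L$-negative.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:normal} with $\theta\in(0,1)$. In the coordinates $x=\pi|w|^2$ and $y=\arg(w)/2\pi\in\RR/\ZZ$, the form is $(dt+x\,dy)/H$ with $H=1+\theta x$. For any $H=H(x,y)$ the Reeb flow of such a form is
\begin{equation}\label{eq:polar}
\dot t=H-xH_x,\qquad\dot x=-H_y,\qquad\dot y=H_x .
\end{equation}

\emph{Step 1: lowering the rotation number.} Fix $0<\theta_0<\min(\theta,1/L)$. Choose a smooth $\psi$ on $[0,\infty)$ with $\psi(0)=\theta_0$, $\psi'>0$ on $[0,1)$, and $\psi=\theta$ on $[1,\infty)$. Replace $H$ by
$$H(x):=1+\theta r-\int_x^r\psi(s/r)\,ds .$$
Nothing changes for $x\ge r$. For $x\le r$ the change is $O(r)$ and its $w$-gradient is $O(\sqrt r)$, so this is a local perturbation. Now $\gamma$ has action $1/H(0)$ and rotation number $\theta_0/H(0)$. Since $\theta_0<1/L$, it satisfies the required condition.

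The solid torus $\{x\le r\}$ is invariant. On each torus $\{x=\mathrm{const}\}$ the flow is linear with slope $H'/(H-xH')$. The derivative of the slope is $HH''/(H-xH')^2$, which is positive for $x<r$, and the slope at $x=r$ is irrational. A torus carrying short orbits has rational slope with bounded denominator. So there are finitely many such tori, all in $\{0<x<r\}$.

\emph{Step 2: coordinates near such a torus.} Change $(t,y)$ by an element of $SL_2(\ZZ)$ so that the Reeb field on the torus is a positive multiple of $\partial_{t'}$. The form becomes $a_1(x)dt'+a_2(x)dy'$ with $a_1>0$ nearby. By the contact condition $x':=a_2/a_1$ is a coordinate. So the form is $(dt'+x'dy')/\tilde H(x')$, and $\tilde H'=0$ on the torus.

By \eqref{eq:polar}, the time $\ell$ linearized flow $P$ sends $\partial_x$ to $\partial_x+\ell H''(\partial_y-x\partial_t)$. Hence $d\lambda(\partial_x,P\partial_x)=\ell H''/H>0$. The same computation applies in the new coordinates, and $\partial_{x'}$ is a multiple of $\partial_x$. Therefore $\tilde H''>0$ on the torus. We drop the primes on the coordinates and call the torus $\{x=x_0\}$.

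\emph{Step 3: breaking the tori.} Near each of these tori replace $\tilde H$ by
$$\tilde H(x)+\delta\chi(x)\cos2\pi y,$$
where $\chi$ is a cutoff function equal to one near $x_0$. As $\delta\to0$ the change tends to zero in $C^\infty$. So any short orbit meeting its support lies close to one of the tori. There $\chi=1$ and $|\dot y|$ is small, so $(x,y)$ lifts to a periodic solution in $\RR^2$ of
$$\dot x=2\pi\delta\sin2\pi y,\qquad\dot y=\tilde H'(x).$$
In the coordinates $(x/\sqrt\delta,y)$ this vector field has derivative $O(\sqrt\delta)$. By $(\ast)$ the solution is constant.

The equilibrium $(x_0,0)$ is a saddle and gives a positive hyperbolic orbit. The equilibrium $(x_0,\frac12)$ is a minimum. The linearized flow there turns positively for $dx\wedge dy$, with angular speed $2\pi(\delta\tilde H''(x_0))^{1/2}$. So its orbit is elliptic, and the rotation class is $(\delta\tilde H''(x_0))^{1/2}$ times the action. For small $\delta$ this factor is less than $1/L$, as required.

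For the $L$-negative statement take $\theta\in(-1,0)$, $\max(\theta,-1/L)<\theta_0<0$, and $\psi'<0$. Then $\tilde H''<0$, and the elliptic equilibrium is a maximum, about which the flow turns negatively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Make $\lambda$ nondegenerate by a $C^\infty$-small rescaling. Apply Lemma~\ref{lem:double} at each of the finitely many embedded short negative hyperbolic orbits. None remain, and by openness we can restore nondegeneracy without creating any. All elliptic orbits now have irrational rotation class. Apply Lemma~\ref{lem:twist} at each embedded short elliptic orbit, with disjoint supports. The result is $L$-positive, or $L$-negative, and by openness it stays so after a last perturbation to a nondegenerate form. Each of these finitely many steps is as $C^1$-small as we wish.
\end{proof}

The graph of $f$ in a collar $\big((-\varepsilon,\varepsilon)\times Y,d(e^s\lambda)\big)$ is a contact-type hypersurface with form $e^f\lambda$. Applying the theorem to parallel copies of $Y_\pm$ just inside $W$ therefore achieves \eqref{eq:tame}, without changing $\rho$.

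\subsection{The ECH index in the new cobordism}\label{sec:index}

From now on assume \eqref{eq:tame}, and let $J$ and $K$ be generic. Call a current from $\Theta^+$ to $\Theta^-$ \emph{bounded} if
$$\aA(\Theta^+)<L_+\qquad\text{and}\qquad\aA(\Theta^-)+\en(\cC)<L_- .$$
By \eqref{eq:energy}, a current of class $A$ with $\aA(\Theta^+)<L_+$ is bounded. Subcurrents of bounded currents are bounded. So is the cobordism level of a limit of bounded curves in a fixed class, and all orbit sets of such a limit in $Y_\pm$ have action less than $L_\pm$.

By \eqref{eq:tame} we can choose $\tau$ so that, on all covers of action less than $L_\pm$,
$$CZ_\tau=0\ \text{ at hyperbolic orbits},\qquad CZ_\tau=\mp1\ \text{ at elliptic orbits in }Y_\pm .$$
Write $Q=Q_\tau$, and let $e(\cC)$ be the total multiplicity of the elliptic orbits in $\Theta^+$ and $\Theta^-$. For bounded currents $I=c_\tau-e+Q$, a linear function plus a quadratic form. Hence
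\begin{equation}\label{eq:quadratic}
I\Big(\sum_kd_kC_k\Big)=\sum_k\big(d_kI(C_k)+d_k(d_k-1)Q(C_k)\big)+2\sum_{k<l}d_kd_l\,Q(C_k,C_l).
\end{equation}
For a bounded connected curve of genus $g$ with $h$ hyperbolic ends,
\begin{equation}\label{eq:ind}
\ind=2g-2+h+2c_\tau .
\end{equation}
By (F1), a bounded simple curve with $I=\ind$ has at most one end at each elliptic orbit, and its hyperbolic ends have multiplicity one.

\begin{lemma}[cf.\ {\cite[\S4]{H:beyond}}]\label{lem:Q}
Let $C\ne C'$ be bounded simple curves.

(a) $Q(C,C')\ge0$. If equality holds, the curves are disjoint and have no elliptic orbit in common.

(b) $Q(C)\ge0$ unless $C$ is an exceptional sphere.

(c) If $I(C)=\ind(C)=Q(C)=0$, then $C$ is a torus, a plane with an elliptic end of multiplicity one, or a cylinder with two hyperbolic ends of multiplicity one.
\end{lemma}

\begin{proof}
By (F3), a pair of ends of multiplicities $a,a'$ contributes at least $0$ to $-\ell_++\ell_-$ at a hyperbolic orbit, and at least $\min(a,a')$ at an elliptic one. This proves (a). Eliminating $c_\tau$ between \eqref{eq:ind} and $I=c_\tau-e+Q$ gives
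$$2Q(C)+2=(2I-\ind)+2g+h+2e .$$
Each term on the right is nonnegative, since $I\ge\ind\ge0$. If $Q(C)<0$ they all vanish, and $C$ is an embedded sphere of square $-1$. In case (c) we get $2g+h+2e=2$, which has the three solutions listed.
\end{proof}

We call the curves in (c) \emph{special}.

\subsection{When there are multiply covered exceptional spheres}

Call $B\in H_2(W,\partial W)$ \emph{reduced} if $B\cdot E\ge0$ for all exceptional spheres $E$. By positivity of intersections, the class of any simple curve other than an exceptional sphere is reduced.

\begin{lemma}\label{lem:spheres}
Suppose that $A$ is represented by a current, and define $m_E$ and $\mu$ by \eqref{eq:mu}. The spheres with $m_E>0$ are disjoint and finite in number, and $B:=A-\sum m_E[E]$ is reduced. The map $\cC\mapsto\cC+\sum m_EE$ is a bijection from currents of class $B$ to currents of class $A$, and it lowers the ECH index by $\mu$.
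\end{lemma}

\begin{proof}
If $E$ has multiplicity $d$ in a current of class $A$, then $A\cdot E\ge-d$. So every such current contains $\sum m_EE$. This gives the finiteness and the bijection.

If distinct exceptional spheres $E,E'$ meet, then $[E]+[E']$ pairs nonnegatively with $E$, with $E'$, and with every other simple curve. Thus
\begin{equation}\label{eq:pair}
A\cdot(E+E')\ge0\qquad\text{and}\qquad B\cdot(E+E')\ge0 .
\end{equation}
By the first inequality the spheres with $m_E>0$ are disjoint, and so $B\cdot E=0$ for each of them. Suppose $m_{E'}=0$. If $E'$ misses all those spheres then $B\cdot E'=A\cdot E'\ge0$. If it meets one, then $B\cdot E'\ge0$ by the second inequality. So $B$ is reduced.

Finally, $I(m_EE)=m_E-m_E^2$, and the cross terms $2m_E\,B\cdot E$ vanish.
\end{proof}

Exceptional spheres have index zero, so they miss the constraints. Counting currents of class $A$ and index $I$ through constraints of total cost $n=I+\mu$ is therefore the same as counting currents of class $B$ and index $n$. Also $\rho(B)\le\rho(A)$. We work with $B$ from now on.

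\subsection{The moduli spaces}

Let $K$ have total cost $n$, and let $\aA(\Theta^+)<L_+$. For $j=0,1$ let $\mM^j(\Theta^+,\Theta^-)$ be the set of marked currents of class $B$ with ECH index $n+j$. All of them are bounded.

\begin{prop}\label{prop:finite}
The set $\mM^0(\Theta^+,\Theta^-)$ is finite, whether or not $\Theta^\pm$ are admissible. If they are admissible, then $\mM^1(\Theta^+,\Theta^-)$ is a 1-manifold, possibly with boundary, on each component of which one mobile curve moves and the rest of the current is constant.
\end{prop}

We first describe the currents and then their limits.

\begin{prop}\label{prop:moduli}
Let $\cC=\sum d_kC_k$ be a bounded marked current with reduced class, whose marks have total cost $n$. Then $I(\cC)\ge n$. Suppose that $I(\cC)=n$, or that $I(\cC)=n+1$ and the orbit sets are admissible. Then:

(a) The components are embedded and disjoint, none is an exceptional sphere, and no two share an elliptic orbit.

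(b) Exactly $I(\cC)-n$ components are mobile, and the others are rigid.

(c) Every component with $d_k>1$ is special.

\noindent In particular $\sum d_k\ind(C_k)=I(\cC)$.
\end{prop}

\begin{proof}
Write $\cC=\cC'+\eE$, where $\eE=\sum d_EE$ collects the exceptional spheres. All marks lie on $\cC'$. Since $c_1(E)=1$,
$$I(\cC)-I(\cC')=I(\eE)+2Q(\cC',\eE)=\sum_Ed_E\big(1+[\cC]\cdot E\big)+Q(\cC',\eE).$$
The middle expression is even, because $\eE$ is closed. The last is positive if $\eE\ne0$. So exceptional spheres, if present, add at least 2 to the index. By \eqref{eq:quadratic}, summing over the components of $\cC'$,
\begin{align*}
I(\cC')-n={}&\sum_kd_k\big(I(C_k)-\ind(C_k)\big)+\sum_k\big(d_k\ind(C_k)-n(C_k)\big)\\
&+\sum_kd_k(d_k-1)Q(C_k)+2\sum_{k<l}d_kd_l\,Q(C_k,C_l).
\end{align*}
Every summand is nonnegative by (F1), genericity and Lemma~\ref{lem:Q}. This proves $I(\cC)\ge n$. In the two cases of the proposition it also shows that $\eE=0$.

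If $I(\cC)=n$, all summands vanish. Suppose $I(\cC)=n+1$ and the orbit sets are admissible. The last two sums are even, and so is the first, by (F2) and \eqref{eq:ind}. So these three sums vanish, and exactly one summand of the second sum equals 1. If that summand had $d_k>1$, then $\ind(C_k)=1$. By \eqref{eq:ind} the curve $C_k$ would have a hyperbolic end, contradicting admissibility. So $d_k=1$ and $C_k$ is mobile.

In both cases the remaining components are rigid, and those with $d_k>1$ have $\ind=I=Q=0$. The conclusions follow from (F1) and Lemma~\ref{lem:Q}.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $C_\nu$ be bounded marked simple curves, none an exceptional sphere. Suppose that they are all rigid, or all mobile with admissible orbit sets. Then a subsequence converges to a marked simple curve or, only in the mobile case, to a building without nodes of the following form.
\begin{itemize}
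\item The cobordism level is a union of rigid curves, possibly empty and possibly with repetitions.
\item All other levels lie on one side of it. The outermost consists of an embedded index one curve $v$ and unbranched covers of trivial cylinders, at most one over each orbit.
\item Any levels in between consist of index zero branched covers of trivial cylinders.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a subsequence with fixed orbit sets, fixed relative homology class, and a fixed set of marked constraints, of total cost $n$. The genus is bounded by \eqref{eq:ind}, so a further subsequence converges to a building. Let $\cC$ be the current underlying its cobordism level. It is bounded, its class is reduced, and it inherits a marking. So $I(\cC)\ge n$.

By (F4) and additivity there are two possibilities. Either all symplectization levels have $I=0$, and then $\cC$ has the index and orbit sets of $C_\nu$. Or the $C_\nu$ are mobile, $I(\cC)=n$, and exactly one level has $I=1$; that level contains a curve $v$ as in (F4). In both cases Proposition~\ref{prop:moduli} applies to $\cC$.

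We now count Fredholm indices. Let $\tilde C$ be a connected cover of degree $d$ of a component $C$ of $\cC$, with $b$ branch points. If $\tilde k$ and $k$ are their numbers of elliptic ends, then
$$\ind(\tilde C)=d\ind(C)+b+(dk-\tilde k)\ge d\ind(C).$$
Call an end in a symplectization level \emph{inner} if it points toward the cobordism level, and \emph{outer} otherwise. A connected genus $g$ cover of a trivial cylinder, with $a$ inner and $a'$ outer ends, has index
$$2g-2+a+a'\ \text{ (hyperbolic orbit)},\qquad 2g-2+2a\ \text{ (elliptic orbit)}.$$
Both are nonnegative. So in every level the Fredholm indices of the nonconstant components add up to at least the ECH index.

In computing $\ind(C_\nu)$ from the building, a node between nonconstant components adds 2. A maximal connected union of constant components, of arithmetic genus $g$ and attached at $a$ nodes, adds $2g-2+2a$, which is at least 2 by stability. But $\ind(C_\nu)=I(C_\nu)$ is the sum of the ECH indices of the levels. Therefore:
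\begin{itemize}
\item there are no nodes;
\item the covers in the cobordism level are unbranched;
\item covers of trivial cylinders are unbranched over hyperbolic orbits, and over elliptic orbits each component has genus zero and one inner end.
\end{itemize}

The curves $C_\nu$ have at most one end at each elliptic orbit. So in an outermost level, the covers of an elliptic trivial cylinder have at most one outer end in total. They therefore form at most one component, which is an unbranched cylinder. By stability, an outermost symplectization level must then contain $v$. This gives the stated shape of the symplectization levels.

It remains to see that each component $\tilde C$ of the cobordism level has degree one. If not, it is a connected unbranched cover of a special curve, which cannot be a plane. If it covers a cylinder, it has a hyperbolic end of multiplicity $d>1$. This end continues through unbranched cylinders to an end of $v$ or of $C_\nu$, and by (F1) those have multiplicity one. If it covers a torus, it is the whole building, since the building is connected and has no nodes. It is then regular of index zero, hence isolated, and cannot be a limit of simple curves.
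\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Rigid curves are isolated. By Lemma~\ref{lem:limits} there are finitely many bounded ones other than exceptional spheres. They have positive energy, so their multiplicities in a bounded current are bounded. With Proposition~\ref{prop:moduli} this shows that $\mM^0$ is finite.

An element of $\mM^1$ is uniquely $C+\cC_0$, with $C$ mobile and $\cC_0$ one of finitely many sums of rigid curves. Whether $C+\cC_0$ lies in $\mM^1$ depends only on $\cC_0$, the relative homology class of $C$, and the set of constraints marked on $C$. These do not change as $C$ moves in its 1-dimensional moduli space.
\end{proof}

\subsection{Orientations and weights}

For a current $\cC$ in $\mM^0$ or $\mM^1$, form a curve $u_\cC$ by discarding the special tori and replacing each other component of multiplicity $d$ by $d$ copies of itself. Every component of $u_\cC$ is regular.

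Suppose that $\Theta^\pm$ are admissible and oriented. Coherent orientations then orient the moduli space of unmarked curves at $u_\cC$. Cutting down by the ordered oriented constraints gives a sign $\epsilon(u_\cC)$ on $\mM^0$ and an orientation on $\mM^1$. Copies of a special plane need no ordering, since they have index zero and no hyperbolic ends. For $\cC\in\mM^0$ define
$$q(\cC):=\epsilon(u_\cC)\prod_{(T,d)}r(T,d).$$
The product is over the special tori $T$ of $\cC$ with their multiplicities, and $r(T,d)\in\ZZ$ is Taubes' weight \cite[Definition 3.2]{T:counting}. The same product is a locally constant weight on $\mM^1$. The spheres split off in Lemma~\ref{lem:spheres} have weight 1. These are the weights of \cite[\S3.5]{G1}, where it is also shown that special planes have sign $+1$.

For admissible $\Theta^+$ of action less than $L_+$, define
$$\Phi_K(\Theta^+):=\sum_{\Theta^-\text{ admissible}}\ \sum_{\cC\in\mM^0(\Theta^+,\Theta^-)}q(\cC)\,\Theta^- .$$
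By \eqref{eq:energy} and Proposition~\ref{prop:finite} this is a finite sum in $ECC^{L_-}(Y_-,\lambda_-)$. The map $\Phi$ of Theorem~\ref{thm:cob} is $\Phi_K$, where $K$ consists of the $p$ loops and the $\frac12(I-p+\mu)$ points. Note that $n=I+\mu\equiv p$ mod 2.

\subsection{Equations for chain maps and chain homotopies}\label{sec:chain}

\begin{prop}\label{prop:ends}
Let $\Theta^\pm$ be admissible. Outside a compact set, $\mM^1(\Theta^+,\Theta^-)$ consists of currents that are close to breaking into one of finitely many pairs $(\cC,\dD)$. Here $\cC\in\mM^0$, and $\dD$ is a current of ECH index one in $\RR\times Y_\pm$ with nontrivial component $v$. Let $\Theta$ be the orbit set between them. The weighted number of ends belonging to the pair is $\kappa_\pm\,q(\cC)\epsilon(v)$ if $\Theta$ is admissible, and zero otherwise.
\end{prop}

\begin{proof}
Take a sequence in $\mM^1$ with no convergent subsequence. We may assume that its rigid part $\cC_0$ is constant and that its mobile part converges to a building as in Lemma~\ref{lem:limits}. Add $\cC_0$ to the cobordism level, and the corresponding trivial cylinders to the level of $v$. This gives currents $\cC$ and $\dD$ with $I(\cC)\ge n$, $I(\dD)\ge1$, and total index $n+1$. So $\cC\in\mM^0$ and $I(\dD)=1$. There are finitely many such pairs by Proposition~\ref{prop:finite} and (F4). The special tori of $\cC$ all belong to $\cC_0$, so the torus weights agree.

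We treat the negative side; the positive side is its mirror image. By (F1), all positive ends of $v$ have multiplicity one. By Proposition~\ref{prop:moduli}, an orbit $\gamma$ of multiplicity $m$ in $\Theta$ falls into one of three cases.

(i) \emph{$\gamma$ is hyperbolic.} All ends of $u_\cC$ at $\gamma$ have multiplicity one, and $\dD$ contains $\RR\times\gamma$ at most once since $\Theta^-$ is admissible. This is type (a) in Theorem~\ref{thm:glue}.

(ii) \emph{$\gamma$ is elliptic, and $u_\cC$ has $m$ ends of multiplicity one there.} If $m>1$, these belong to $m$ copies of one special plane. An index zero cover of $\RR\times\gamma$ has one inner end on each component, so here its components have degree one. Regard the trivial part of $\dD$ over $\gamma$ as a union of simple cylinders. This is again type (a). All bijections give the same currents, so we fix one.

(iii) \emph{$\gamma$ is elliptic, and $u_\cC$ has a single end of multiplicity $m>1$ there.} By Lemma~\ref{lem:limits}, the trivial part of $\dD$ over $\gamma$ appears in the limit as at most one connected cover. This is type (b).

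So the currents close to breaking into $(\cC,\dD)$ come from the gluings of Theorem~\ref{thm:glue}. Conversely, each such gluing, with the special tori restored, is a marked current of class $B$ and ECH index $n+1$, so it lies in $\mM^1$. Its component containing $v$ is simple, because it covers $v$ once.

If $\Theta$ is admissible, there is only one choice of bijections in case (i). Theorem~\ref{thm:glue} then gives the stated count.

Otherwise some hyperbolic orbit has $m\ge2$. Composing with a fixed transposition of two ends at that orbit reverses $s$, so the sum over all choices of bijections is zero. Two choices give the same currents exactly when they differ by permuting copies of special cylinders. These permutations act freely on the choices. They preserve signs, because each special cylinder has two hyperbolic ends. So the number of ends is zero divided by the order of a finite group.
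\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
We saw in Section~\ref{sec:change} that \eqref{eq:tame} can be arranged. The description of the currents is given by Lemma~\ref{lem:spheres} and Proposition~\ref{prop:moduli}; special cylinders have multiplicity one by admissibility.

Truncating the ends of $\mM^1$ leaves a compact oriented 1-manifold with locally constant weights. The weighted count of its boundary is zero. By Proposition~\ref{prop:ends},
\begin{equation}\label{eq:boundary}
\partial\Phi_K-(-1)^n\Phi_K\partial=\pm\big(\text{weighted count of }\partial\mM^1\big).
\end{equation}
If $K$ contains no arcs then $\partial\mM^1$ is empty, and we obtain $\partial\Phi=(-1)^p\Phi\partial$.

To move a point $z$ to $z'$, let $K$ be the list in which $z$ is replaced by a generic arc from $z$ to $z'$. Then $\partial\mM^1$ consists of the currents counted with $z'$ and, with opposite sign, those counted with $z$. So \eqref{eq:boundary} says that $\Phi_K$ is a chain homotopy between the two maps, up to sign.

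For loops, note that $\Phi_K$ is additive under disjoint union of 1-manifolds in a given entry $\eta$ of $K$, and changes sign when $\eta$ is reversed. So it suffices to show that $\Phi_K$ is null-homotopic when $\eta$ bounds a smooth 2-chain $S$ in the interior of $W$. Let $K'$ be $K$ with $\eta$ deleted. By genericity the currents in $\mM^0$ for $K'$ miss $\eta$. Define $\Psi$ in the same way as $\Phi_{K'}$, but with the weight $q(\cC)$ multiplied by the intersection number $\cC\cdot S$.

On $\mM^1$ for $K'$, the function $\cC\cdot S$ is locally constant except where the mobile component crosses $\eta$. These crossings are transverse, and they are exactly the elements of $\mM^0$ for $K$. At each one the function jumps by the sign of that element, up to an overall sign. Near the ends belonging to a pair $(\cC,\dD)$, the function equals $\cC\cdot S$. The weighted sum of the jumps equals the weighted sum of the values at the ends, so Proposition~\ref{prop:ends} gives
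$$\Phi_K=\pm\big(\partial\Psi-(-1)^{n-1}\Psi\partial\big).$$
Any two generic lists can be compared by changing one entry at a time, through a third generic list if necessary.
\end{proof}

\subsection{Gradings}\label{sec:gradings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with a thin neighborhood from Lemma~\ref{lem:tube}, and fix $L>\max(0,\rho(A))$. Its boundary has a two-sided Liouville collar in $X-Z$. Replace the boundary by the graph of a small function $f$ given by Theorem~\ref{thm:tame}. This does not change $\rho(A)$, and proves (a).

For (b), apply Theorem~\ref{thm:cob} to $W=X_0$, with $Y_+=\varnothing$, $L_-=L$ and $L_+=L-\rho(A)$. Then $\Phi(\varnothing)$ is a cycle. Define $Gr^I_{X,\omega,J}(A,[\bar\eta])$ to be its class in $ECH_*(Y,\ker\lambda)$.

This class is independent of the points and is additive in the homology class of each loop. We have $H_1(X_0)\cong H_1(X)$ because $Z$ has codimension three. The ECH of any contact structure on $S^1\times S^2$ is a free abelian group, by Taubes' isomorphism \cite{T:ECH} and the computation in \cite[\S36]{KM}. By the K\"unneth formula, so is $ECH_*(Y,\ker\lambda)$. Hence torsion classes of loops contribute zero.

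Finally, suppose that $\Theta$ and $\Theta'$ both appear in $\Phi(\varnothing)$, as the ends of currents $\cC$ and $\cC'$ of class $A$ and index $I$. By the exact sequence of the pair $(X_0,Y)$, we have $[\cC']=[\cC]+D$ for some $D\in H_2(Y,\Theta,\Theta')$. Additivity of the ECH index gives $I(D)=0$. So $\Theta$ and $\Theta'$ have the same grading, where the grading on a disconnected $Y$ is the total one.
\end{proof}

\appendix
\section{Appendix: neighborhoods of zero-circles}

Honda \cite{Honda} obtains contact-type neighborhoods from a normal form for $\omega$ near each type of circle. We need no information about the contact form, so a direct argument suffices.

\begin{lemma}\label{lem:tube}
Near $Z$, a near-symplectic form $\omega$ has a primitive whose Liouville vector field points transversally out of every sufficiently thin tube around $Z$. The complement of such a tube has concave contact-type boundary.
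\end{lemma}

\begin{proof}
Choose a metric for which $\omega$ is self-dual \cite[Proposition 1]{ADK}. The normal bundle of a zero-circle is orientable, hence trivial. In oriented normal coordinates $(t,x)\in S^1\times\RR^3$, identifying vectors in $\RR^3$ with 1-forms,
$$\omega=dt\wedge\mathbf b+*_3\mathbf b+O(|x|^2),\qquad\mathbf b=M(t)x,$$
where $M(t)$ is invertible by the rank condition. The homotopy formula for $x\mapsto sx$ gives a primitive
$$\lambda=-\tfrac12(\mathbf b\cdot x)\,dt+\tfrac13\,\mathbf b\times x+O(|x|^3).$$
For $V\in\RR^3$ we have $\iota_V(dt\wedge\mathbf b+*_3\mathbf b)=-(\mathbf b\cdot V)\,dt+\mathbf b\times V$. Also $\omega^{-1}=O(|x|^{-1})$. So the solution of $\iota_V\omega=\lambda$ is
$$V=\tfrac13x+\frac{\mathbf b\cdot x}{6|\mathbf b|^2}\,\mathbf b+O(|x|^2).$$
Thus $V\cdot x\ge\frac13|x|^2-O(|x|^3)$, which is positive for small $x\ne0$.
\end{proof}

\begin{thebibliography}{99}\small
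\bibitem{ADK} D. Auroux, S. Donaldson, L. Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005).
\bibitem{BH} E. Bao, K. Honda, \emph{Definition of cylindrical contact homology in dimension three}, J. Topol. 11 (2018).
\bibitem{Bourgeois} F. Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.
\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
\bibitem{BM} F. Bourgeois, K. Mohnke, \emph{Coherent orientations in symplectic field theory}, Math. Z. 248 (2004).
\bibitem{Chen} G. Chen, \emph{On cobordism maps on periodic Floer homology}, Algebr. Geom. Topol. 21 (2021).
\bibitem{CGH} V. Colin, P. Ghiggini, K. Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions I}, Publ. Math. IH\'ES (2024).
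\bibitem{G1} C. Gerig, \emph{Taming the pseudoholomorphic beasts in $\RR\times(S^1\times S^2)$}, Geom. Topol. 24 (2020), 1791--1839.
\bibitem{G2} C. Gerig, \emph{Seiberg--Witten and Gromov invariants for self-dual harmonic 2-forms}, arXiv:1809.03405.
\bibitem{Honda} K. Honda, \emph{Local properties of self-dual harmonic 2-forms on a 4-manifold}, J. Reine Angew. Math. 577 (2004).
\bibitem{H:revisited} M. Hutchings, \emph{The embedded contact homology index revisited}, CRM Proc. Lecture Notes 49 (2009).
\bibitem{H:lectures} M. Hutchings, \emph{Lecture notes on embedded contact homology}, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. 26 (2014).
\bibitem{H:beyond} M. Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. 20 (2016), 1085--1126.
\bibitem{HT1} M. Hutchings, C. H. Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders I}, J. Symplectic Geom. 5 (2007).
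\bibitem{HT2} M. Hutchings, C. H. Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders II}, J. Symplectic Geom. 7 (2009).
\bibitem{HT3} M. Hutchings, C. H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions II}, Geom. Topol. 17 (2013).
\bibitem{KM} P. Kronheimer, T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.
\bibitem{McDuff} D. McDuff, \emph{Lectures on Gromov invariants for symplectic 4-manifolds}, in Gauge Theory and Symplectic Geometry, Kluwer, 1997.
\bibitem{Rooney} J. Rooney, \emph{Cobordism maps in embedded contact homology}, arXiv:1912.01048.
\bibitem{T:counting} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J. Differential Geom. 44 (1996).
\bibitem{T:currents} C. H. Taubes, \emph{The structure of pseudo-holomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$}, Geom. Topol. 2 (1998).
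\bibitem{T:selfdual} C. H. Taubes, \emph{Seiberg--Witten invariants and pseudo-holomorphic subvarieties for self-dual, harmonic 2-forms}, Geom. Topol. 3 (1999).
\bibitem{T:ECH} C. H. Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology I}, Geom. Topol. 14 (2010).
\bibitem{Wendl} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023).
\end{thebibliography}

\end{document}
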